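# CAUCHY LAWS AND THE MEANS OF DIRICHLET AND POISSON–DIRICHLET PROCESSES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution of the mean of a random probability measure is a classical subject in Bayesian Nonparametrics. When the base measure of a Dirichlet process is Cauchy, this distribution does not depend on the total mass. Letac and Piccioni asked whether equality at just two values of the total mass forces the base measure to be Cauchy. We prove that it does, in every dimension and assuming only that the mean exists. We also solve the corresponding problem for the two-parameter Poisson–Dirichlet family: two distinct members characterize the Cauchy law in this way if and only if their size-biased weights are stochastically ordered. The main tool is a latent variable, derived from the gamma identity, which turns equality in distribution into a perturbed renewal equation.

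*AMS subject classifications.* Primary 62E10; secondary 60G57, 62G05.

*Keywords and phrases.* Cauchy distribution, Dirichlet curve, gamma identity, mean functionals, normalized random measures.

## 1. Introduction

Mean functionals have accompanied the Dirichlet process since its introduction by Ferguson (1973). Feigin and Tweedie (1989) determined when the mean exists, and Cifarelli and Regazzini (1990) found its distribution. The theory was extended to normalized random measures by Regazzini, Lijoi and Prünster (2003). For the two-parameter process of Pitman and Yor (1997), see Vershik, Yor and Tsilevich (2004), James, Lijoi and Prünster (2008), the survey of Pitman (2018) and the recent work of Dolera and Favaro (2026).

The Cauchy law has a special place in this theory. Yamato (1984) showed that if the base measure $H$ is Cauchy, then the Dirichlet mean has law $H$ for every total mass $\theta$. Several converses are known. Cifarelli and Regazzini (1990) assume that the mean has law $H$ for all $\theta$, and Lijoi and Regazzini (2004) assume this only for $\theta=1$. Handa (2009) extends the latter result to the parameters $(\alpha,1-\alpha)$. These are fixed point problems for a smoothing transform, for which a general theory is now available [Alsmeyer and Meiners (2013)].

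Letac and Piccioni (2018) call the law of the mean, viewed as a function of $\theta$, the *Dirichlet curve* of $H$. They ask whether $H$ must be Cauchy as soon as this curve passes twice through one point, and they confirm it for particular pairs of total masses. When both masses are positive there is a smoothing transform on each side of the equation, so it is no longer a fixed point problem. Nor can one compare moments, since $H$ may have no finite moment of positive order.

In this paper we answer their question affirmatively for every pair of total masses. More generally, we determine exactly which pairs of two-parameter Poisson–Dirichlet processes characterize the Cauchy law.

Our method shares a tool with James, Lijoi and Prünster (2005), who use the gamma identity to replace a negative power of a total mass by a latent variable, and then condition on that variable. Their aim is posterior analysis, and the power is the sample size. Here the difference between the two total masses takes the place of the sample size. Averaging over the latent variable makes the two means comparable, and its logarithmic scale supplies the step of a random walk.

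### 1.1 Preliminaries

Let $(J_k)$ be the points of a Poisson process on $(0,\infty)$, and put $T=\sum_kJ_k$ and $Q_k=J_k/T$. The weights with parameters $(\alpha,\theta)$ arise as follows [Pitman and Yor (1997)].

(i) If $\alpha=0<\theta$, the intensity is $\theta s^{-1}e^{-s}ds$. Then $T$ is gamma with shape $\theta$ and is independent of $(Q_k)$.

(ii) If $0<\alpha<1$ and $\theta>-\alpha$, the intensity is $\alpha s^{-1-\alpha}ds/\Gamma(1-\alpha)$, and the Poisson law is weighted by $T^{-\theta}$ and renormalized.

We also allow $\theta=-\alpha$, meaning a single weight equal to one. For $\theta>-\alpha$, a size-biased pick from $(Q_k)$ is $\mathrm{Beta}(1-\alpha,\theta+\alpha)$. Writing $(a)_z=\Gamma(a+z)/\Gamma(a)$, we have in all cases

$$
\mathbb E\sum_kQ_k^{1+z}=\frac{(1-\alpha)_z}{(1+\theta)_z},\qquad z>\alpha-1. \tag{1}
$$

Let $X,X_1,X_2,\ldots$ be iid with law $H$ on $\mathbb R^d$, independent of the weights. The mean of $\sum_kQ_k\delta_{X_k}$ is

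$$
M_{\alpha,\theta}=\sum_kQ_kX_k .
$$

We call $X$, or $H$, *$p$-admissible* if $\mathbb E|X|^p<\infty$ when $p>0$, and if $\mathbb E\log(1+|X|)<\infty$ when $p=0$. For $p<0$ nothing is required. When $\theta>-\alpha$, Campbell's criterion shows that the series converges absolutely, almost surely, if and only if $H$ is $\alpha$-admissible.

A real variable $X$ is *Cauchy* if $\mathbb Ee^{-iuX}=e^{-cu}$ for all $u>0$ and some $c\in\mathbb C$. Thus point masses are included. As in Letac and Piccioni (2018), a law on $\mathbb R^d$ is Cauchy if all its linear forms are Cauchy. Conditioning on the weights shows that every $M_{\alpha,\theta}$ then has law $H$.

Powers and logarithms are principal, and $C$ denotes a positive constant that may change from line to line.

## 2. Means with a common distribution

Consider two distinct pairs $(\alpha_1,\theta_1)$ and $(\alpha_2,\theta_2)$. Label them so that $0\le\alpha_1\le\alpha_2<1$, with $\theta_1<\theta_2$ if $\alpha_1=\alpha_2$. We assume $\theta_1\ge-\alpha_1$ and $\theta_2>-\alpha_2$, and write $M_j=M_{\alpha_j,\theta_j}$.

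**Theorem 2.1.** *For every $d\ge1$ the following results hold.*

*(i) Suppose that $\theta_1+\alpha_1\le\theta_2+\alpha_2$ and that $H$ is $\alpha_2$-admissible. Then $M_1\overset d=M_2$ if and only if $H$ is Cauchy.*

*(ii) Suppose that $\theta_1+\alpha_1>\theta_2+\alpha_2$. Then there is an $\alpha_2$-admissible $H$, not Cauchy, for which $M_1\overset d=M_2$.*

The proof is given in the Appendix. Taking $\alpha_1=\alpha_2=0$ settles the question of Letac and Piccioni.

**Corollary 2.1.** *Let $\int\log(1+|x|)H(dx)<\infty$. If the Dirichlet means with base measure $H$ and total masses $0\le s<t$ have the same law, then $H$ is Cauchy. Hence every Dirichlet curve is either constant or injective.*

**Remark.** Case (i) occurs exactly when the two size-biased weights are stochastically ordered. For nondegenerate weights, the ratio of the beta densities is then monotone. In case (ii), the distribution functions are ordered in opposite ways near $0$ and near $1$.

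**Remark.** The dichotomy is governed by the roots of $\rho(z)=1$, where

$$
\rho(z)=\frac{(1-\alpha_2)_z}{(1+\theta_2)_z}\Big/\frac{(1-\alpha_1)_z}{(1+\theta_1)_z} \tag{2}
$$

is the ratio of the two expressions (1). This principle goes back to Linnik's theory of identically distributed linear forms with constant coefficients; see Kagan, Linnik and Rao (1973, Chapter 2). In that setting the equation for the logarithm of the characteristic function is linear. With random weights it is not.

## 3. Analysis via a latent variable

It suffices to take $d=1$. Indeed, part (i) can be applied to each linear form, and an example for part (ii) can be placed on a coordinate axis. We shall use the gamma identity

$$
S^{-a}=\frac1{\Gamma(a)}\int_0^\infty u^{a-1}e^{-uS}\,du,\qquad a>0,\quad \operatorname{Re}S>0. \tag{3}
$$

For $p<1$ put $e_p(z)=((1+z)^p-1)/p$, with $e_0(z)=\log(1+z)$. If $\operatorname{Re}z\ge-1/2$, then $|1+z|\ge(1+|z|)/3$. Since $e_p'(z)=(1+z)^{p-1}$ and $e_p$ is concave on $[0,\infty)$, it follows that

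$$
|z^je_p^{(j)}(z)|\le C_j\,e_p(|z|),\qquad j\ge0,\quad\operatorname{Re}z\ge-1/2. \tag{4}
$$

Fix a *centering* $c\in\mathbb C$. For $p$-admissible $X$ and real $y\ge1+2|c|$, define

$$
w_p^X(y)=y\,\mathbb E\,e_p\!\left(\frac{iX-c}{y}\right).
$$

By (4) and dominated convergence, this function is smooth and is $o(y)$ at infinity. By (3),

$$
\frac d{dy}\left[y^{p-1}w^X_p(y)\right]=\frac1{\Gamma(1-p)}\int_0^\infty u^{-p}e^{-uy}\left(e^{cu}\,\mathbb Ee^{-iuX}-1\right)du. \tag{5}
$$

Hence the values of $w_p^X$ for large $y$ determine the law of $X$. If they vanish, then $X$ is Cauchy.

The first proposition is a form of the known Cifarelli–Regazzini identity and its two-parameter version. We prove it because we need it for unbounded complex variables and for negative $\theta$. Let $\chi_{\alpha,\theta}=e_{-\theta}\circ e_\alpha^{-1}$. This function is holomorphic near $0$, and $\chi_{\alpha,\theta}(z)=z+O(z^2)$.

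**Proposition 3.1.** *If $X$ is $\alpha$-admissible, then $M=M_{\alpha,\theta}$ is $(-\theta)$-admissible and, for large $y$,*

$$
w^M_{-\theta}(y)=y\,\chi_{\alpha,\theta}\big(w^X_\alpha(y)/y\big).
$$

**Proof.** The case $\theta=-\alpha$ is trivial. Otherwise put $Z_k=1+(iX_k-c)/y$ and $S=\sum_kJ_kZ_k$. Then $S/T=1+(iM-c)/y$ and $\operatorname{Re}S\ge T/2$. Let $\zeta=(\mathbb EZ_1^\alpha)^{1/\alpha}$, or $\zeta=\exp\mathbb E\log Z_1$ if $\alpha=0$. For large $y$, $\zeta$ is close to $1$ and the claim reads

$$
\mathbb E\,e_{-\theta}(S/T-1)=e_{-\theta}(\zeta-1).
$$

Let $\alpha>0$, and let $\mathbb E_0$ refer to the unweighted Poisson law. Under it, $\sum_kJ_k|Z_k|$ is distributed as a multiple of $T$, and $T$ has finite moments of every real order below $\alpha$. This gives the admissibility of $M$. The Laplace functional gives $\mathbb E_0e^{-uS}=\mathbb E_0e^{-u\zeta T}$, so (3) yields

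$$
\mathbb E_0S^{-\theta}=\zeta^{-\theta}\,\mathbb E_0T^{-\theta}
$$

for $\theta>0$. Both sides are analytic for $\operatorname{Re}\theta>-\alpha$, so the identity holds there. This is the claim when $\theta\ne0$, and its derivative at $0$ is the claim when $\theta=0$.

If $\alpha=0$, the independence of $T$ and $S/T$ gives

$$
\mathbb E(1+uS/T)^{-\theta}=\mathbb Ee^{-uS}=\exp\{-\theta\,\mathbb E\log(1+uZ_1)\}.
$$

Multiply by $u^\theta$ and let $u\to\infty$. ∎

Proposition 3.1 describes different means through transforms of different orders. The latent variable removes this obstacle. For $q<p<1$ let $U_{p,q}=\Gamma_{p-q}/\Gamma_{1-p}$, a ratio of independent gamma variables with the indicated shapes, and let $U_{p,p}=0$. Define

$$
K_{p,q}f(y)=\mathbb E\,f\big(y(1+U_{p,q})\big).
$$

For $q<p$, the variable $B=1/(1+U_{p,q})$ is $\mathrm{Beta}(1-p,p-q)$. Therefore

$$
K_{p,q}\,y^{-z}=\frac{(1-p)_z}{(1-q)_z}\,y^{-z},\qquad \operatorname{Re}z>p-1. \tag{6}
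$$

Note that $K_{p,q}f(y)$ is an average of values of $f$ on $[y,\infty)$. In particular, $K_{p,q}$ preserves any nonincreasing bound on $|f|$.

**Proposition 3.2.** *If $q\le p<1$ and $X$ is $p$-admissible, then $w_p^X=K_{p,q}w_q^X$.*

**Proof.** Let $q<p$. We have $\Gamma_{1-p}\overset d=B\,\Gamma_{1-q}$ with independent factors. Two applications of (3) then give $(1+z)^{p-1}=\mathbb E(1+Bz)^{q-1}$ for $\operatorname{Re}z>-1$. Integrating from $0$ to $z$,

$$
e_p(z)=\mathbb E\left[B^{-1}e_q(Bz)\right].
$$

Set $z=(iX-c)/y$ and take expectations. Fubini's theorem applies by (4) and the same identity at $|z|$. ∎

**Remark.** $U_{p,q}$ has the law of the latent variable $U_n$ of James, Lijoi and Prünster (2005) for a Dirichlet process with total mass $1-p$, with $n$ replaced by $p-q$. Related changes in the order of the Cifarelli–Regazzini transform appear in James (2005).

### 3.1 The basic equation

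Return to the two pairs of Section 2, and let $X$ be $\alpha_2$-admissible. Set $p=\max(-\theta_1,-\theta_2)$, $\chi_j=\chi_{\alpha_j,\theta_j}$ and

$$
w=w^X_{\alpha_1},\qquad L=K_{\alpha_2,\alpha_1},\qquad A_j=K_{p,-\theta_j},\qquad \Phi_jf(y)=y\,\chi_j(f(y)/y).
$$

**Proposition 3.3.** *For any centering, $M_1\overset d=M_2$ if and only if both means are $p$-admissible and*

$$
A_1\Phi_1w=A_2\Phi_2Lw\qquad\text{for all large }y. \tag{7}
$$

**Proof.** One of the means is $p$-admissible by Proposition 3.1, so both are if their laws agree. When both are, Propositions 3.1 and 3.2 identify the two sides of (7) as $w_p^{M_1}$ and $w_p^{M_2}$. Now use (5). ∎

**Proposition 3.4.** *Under the condition of Theorem 2.1(i), there is a random variable $R\ge0$ with the following properties.*

*(i) $\mathbb Ee^{-zR}=\rho(z)$ for $z\ge0$, and $\mathbb Ee^{\eta R}<\infty$ for $\eta<1-\alpha_2$.*

*(ii) The absolutely continuous part of its law has an almost everywhere positive density on $(0,\infty)$.*

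*(iii) $A_2L=VA_1$, where $Vf(y)=\mathbb Ef(ye^R)$.*

**Proof.** Malmstén's formula states that, for $a>0$ and $z\ge0$,

$$
\log(a)_z=\int_0^\infty\left[ze^{-r}-e^{-ar}\,\frac{1-e^{-zr}}{1-e^{-r}}\right]\frac{dr}r .
$$

It gives $\log\rho(z)=-\int_0^\infty(1-e^{-zr})\nu(r)\,dr$, where

$$
\nu(r)=\frac{e^{\alpha_2r}\big(1-e^{-(\theta_2+\alpha_2)r}\big)-e^{\alpha_1r}\big(1-e^{-(\theta_1+\alpha_1)r}\big)}{r(e^r-1)} .
$$

By hypothesis, $\nu>0$ on $(0,\infty)$. Moreover, $\nu(r)$ is $O(1/r)$ at zero and $O(e^{-(1-\alpha_2)r})$ at infinity. Let $R$ be the sum of the points of a Poisson process with intensity $\nu$. This gives (i).

For any $\delta>0$, the points below $\delta$ have sum less than $\delta$ with positive probability. Independently, with positive probability there is exactly one point above $\delta$, and its density is positive on $(\delta,\infty)$. This gives (ii) on $(2\delta,\infty)$, and hence on $(0,\infty)$.

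Both operators in (iii) average over a random dilation. By (2) and (6), the two dilations have the same Mellin transform. ∎

Thus, under the condition of Theorem 2.1(i), the linear part of (7) is the renewal equation $f=Vf$ for $f=A_1w$.

## 4. Illustrative examples

### 4.1 Varying one parameter

If the pairs differ in $\alpha$ alone, or in $\theta$ alone, Theorem 2.1(i) applies. Hence, for a known base measure that is not Cauchy, either parameter is determined by the other and the law of the mean.

The choice $(\alpha_1,\theta_1)=(\alpha_2,-\alpha_2)$ recovers the fixed point characterization: $M_{\alpha_2,\theta_2}$ has law $H$ only if $H$ is Cauchy.

### 4.2 Dirichlet and normalized stable processes

The pairs $(0,\theta)$ and $(\alpha,0)$, with $\alpha>0$, characterize the Cauchy law if and only if $\theta\le\alpha$.

For $\theta=1$ and $\alpha=1/2$, a classical example exhibits the failure. Let $H$ be uniform on $\{0,1\}$. Then $M_{0,1}$ is $\mathrm{Beta}(1/2,1/2)$ by the definition of the Dirichlet process. The mean $M_{1/2,0}$ has the same distribution by Lévy's arcsine law [see Pitman (2018)]. Here $\rho(1)=1$. Theorem 2.1(ii) shows that some non-Cauchy base measure produces such a coincidence whenever $\theta>\alpha$.

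## 5. Appendix

### 5.1 Two lemmas

Let $R$ be as in Proposition 3.4, and put $m=\mathbb ER\in(0,\infty)$. The first lemma is a stability statement of Choquet–Deny type; see Ramachandran and Lau (1991) for results of this kind.

**Lemma 5.1.** *Let $g$ be continuous on a half-line $[u_0,\infty)$, with $g(u)=O(e^{\eta u})$ for every $\eta>0$. If $g(u)-\mathbb Eg(u+R)=O(e^{-u/2})$, then $g(u)=c_0+O(e^{-u/2})$ for some $c_0\in\mathbb C$.*

**Proof.** Let $F$ be the law of $R$ and $\bar F(r)=\mathbb P(R>r)$. The function

$$
I(u)=\int_0^\infty g(u+r)\bar F(r)\,dr=\mathbb E\int_u^{u+R}g(v)\,dv
$$

has derivative $\mathbb Eg(u+R)-g(u)$. Hence $I(u)=mc_0+O(e^{-u/2})$ for some $c_0$. Subtracting $c_0$ from $g$, we may assume $c_0=0$. For fixed $\varepsilon>0$, the signed measure $G(dr)=F(dr)-\varepsilon\bar F(r)dr$ then satisfies

$$
g(u)=\int g(u+r)\,G(dr)+O(e^{-u/2}). \tag{8}
$$

Let $\varphi$ be the density in Proposition 3.4(ii). Since $\varphi>0$ almost everywhere, dominated convergence shows that the total variation of $G$ is

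$$
1+\int_0^\infty\big(|\varphi-\varepsilon\bar F|-\varphi\big)\,dr=1-\varepsilon m+o(\varepsilon).
$$

We can therefore fix $\varepsilon$, and then $\eta>0$, so that $\gamma=\int e^{\eta r}|G|(dr)<1$. Iterating (8) $n$ times gives

$$
|g(u)|\le C\gamma^ne^{\eta u}+\frac{Ce^{-u/2}}{1-\gamma}.
$$

Let $n\to\infty$. ∎

Put $D=y\,d/dy$. Call a smooth function $g$ on $[y_0,\infty)$, with $y_0\ge1$, *slowly growing* if $D^jg=O(y^\eta)$ for all $j\ge0$ and $\eta>0$. By (6), each $K_{p,q}$ preserves this class and commutes with $D$ on it.

**Lemma 5.2.** *Let $g$ be slowly growing and let $q\le p<1$. There is a constant $C$ such that, for all $y\ge y_0$ and $\beta\ge0$,*

$$
|K_{p,q}g(x)|\le\beta x^{-1/2}\ \text{ on }[y,\infty)\quad\Longrightarrow\quad|g(x)|\le C\beta^{3/4}x^{-1/4}\ \text{ on }[y,\infty).
$$

**Proof.** Fix an integer $k\ge\max(1,p-q)$. By (6), $\log(1+U_{p,p-k})$ is a sum of independent exponential variables with rates $1-p+j$, for $0\le j<k$. Hence $K_{p,p-k}$ is inverted by

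$$
\Pi(D)=\prod_{j=0}^{k-1}\left(1-\frac{D}{1-p+j}\right).
$$

Also by (6), $K_{p,p-k}=K_{q,p-k}K_{p,q}$. With $f=K_{p,q}g$, we obtain $g=K_{q,p-k}\Pi(D)f$.

The Landau–Kolmogorov inequality on an interval of unit length states that $\|h\|_{C^k}\le C\|h\|_{C^0}^{3/4}\|h\|_{C^{4k}}^{1/4}$. Apply it to $h(u)=f(e^u)$ on $[\log x,\log x+1]$. Since $f$ is slowly growing,

$$
|\Pi(D)f(x)|\le C(\beta x^{-1/2})^{3/4}(x^{1/2})^{1/4}=C\beta^{3/4}x^{-1/4},\qquad x\ge y .
$$

The operator $K_{q,p-k}$ preserves this bound. ∎

### 5.2 Proof of Theorem 2.1(i)

Sufficiency was noted in Section 1.1. Suppose that $M_1\overset d=M_2$, so that (7) holds for every centering. In Steps 1 and 2 we use $c=0$.

*Step 1: $X$ has finite moments of all orders in $(0,1)$.* We may assume $\mathbb EX^2=\infty$. Let $\alpha\in\{\alpha_1,\alpha_2\}$. For $x>0$,

$$
\frac d{dx}\operatorname{Re}e_\alpha(ix)=(1+x^2)^{(\alpha-1)/2}\sin\big((1-\alpha)\arctan x\big).
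$$

Thus the even function $\operatorname{Re}e_\alpha(ix)$ increases with $|x|$. It is at least $x^2/C$ for $|x|\le1$, and at least $e_\alpha(|x|)/C$ for $|x|\ge1$.

Put $a(y)=w_\alpha^X(y)/y$ and fix $b>0$. For $y>b$, split the expectation at $|X|=b$ and $|X|=y$. Then (4) and the Cauchy–Schwarz inequality give

$$
|a(y)|\le C\left[\frac by+\sqrt{\mathbb P(|X|>b)\operatorname{Re}a(y)}+\operatorname{Re}a(y)\right],
$$

with $C$ independent of $b$. Here $\operatorname{Re}a(y)\to0$, while $y^2\operatorname{Re}a(y)\to\infty$ because $\mathbb EX^2=\infty$. Letting $y\to\infty$ and then $b\to\infty$, we find $|a|^2=o(\operatorname{Re}a)$.

Let $v=\operatorname{Re}w>0$. Since $Lw=w_{\alpha_2}^X$ and $\chi_j(z)=z+O(z^2)$, it follows that

$$
\operatorname{Re}\Phi_1w=(1+o(1))\,v,\qquad\operatorname{Re}\Phi_2Lw=(1+o(1))\,Lv .
$$

Put $h=A_1v$, which is finite for large $y$ by the first relation. Take real parts in (7) and use Proposition 3.4(iii). For every $\varepsilon>0$ there is then $y_0$ such that

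$$
Vh\le e^{\varepsilon}h\qquad\text{on }[y_0,\infty).
$$

Consequently $\mathbb Eh(y_0e^{S_n})\le e^{n\varepsilon}h(y_0)$, where $S_n$ is a sum of $n$ independent copies of $R$.

For large $n$, $|S_n-nm|\le n\varepsilon$ with probability at least $1/2$. Moreover, $h(y)/y$ is nonincreasing, because $v(y)/y$ is. Hence

$$
h\big(y_0e^{n(m+\varepsilon)}\big)\le2e^{3n\varepsilon}h(y_0).
$$

The same monotonicity now gives $h(y)=O(y^{3\varepsilon/m})$.

Choose $b$ with $\mathbb P(1+U_{p,-\theta_1}\le b)\ge1/2$. Then

$$
\mathbb P(|X|>by)\le C\,\frac{v(by)}{by}\le C\,\frac{h(y)}y=O\big(y^{-1+3\varepsilon/m}\big).
$$

Since $\varepsilon$ is arbitrary, the assertion follows. By (4), $w$ is therefore slowly growing for every centering.

*Step 2: $w$ has a limit.* Put $f=A_1w$. By Proposition 3.4(iii), equation (7) becomes

$$
f-Vf=N,\qquad N=A_2(\Phi_2Lw-Lw)-A_1(\Phi_1w-w). \tag{9}
$$

For $g=w$ or $g=Lw$, and large $y$,

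$$
|\Phi_jg(y)-g(y)|\le C|g(y)|^2/y. \tag{10}
$$

Thus $N=O(y^{-1/2})$. Lemma 5.1, applied to $f(e^u)$, gives $f(y)=c_0+O(y^{-1/2})$. Lemma 5.2, applied to $w-c_0$, then gives $w(y)\to c_0$.

*Step 3: recentering.* Changing the centering from $0$ to $c_0$ adds to $w(y)$ the quantity

$$
-c_0\,\mathbb E\int_0^1\left(1+\frac{iX-tc_0}y\right)^{\alpha_1-1}dt .
$$

This tends to $-c_0$ by bounded convergence. From now on we use $c=c_0$, so that $w(y)\to0$. Relations (9) and (10) remain valid.

Let $\omega(y)=\sup_{x\ge y}|w(x)|$, with $y$ large. On $[y,\infty)$ we have $|Lw|\le\omega(y)$, and so $|N(x)|\le C\omega(y)^2/x$ by (10). Since $f\to0$ and $S_n\to\infty$, iterating (9) gives $f=\sum_{n\ge0}V^nN$. The operator $V$ multiplies $x^{-1}$ by $\rho(1)<1$. Therefore

$$
|f(x)|\le C\omega(y)^2/x,\qquad x\ge y .
$$

Lemma 5.2 now yields

$$
\omega(y)\le C\omega(y)^{3/2},
$$

with $C$ independent of $y$. As $\omega(y)\to0$, this forces $\omega(y)=0$ for large $y$. By (5), $X$ is Cauchy. ∎

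### 5.3 Proof of Theorem 2.1(ii)

We solve (7) by a convergent series and then show that, for a large real centering, the solution is the transform of a probability measure.

The hypothesis and the labelling give

$$
0<\delta:=\alpha_2-\alpha_1<\theta_1-\theta_2 .
$$

Thus $p=-\theta_2<\alpha_2$, and $A_2$ is the identity. Write $A=A_1$.

For any of our averaging operators $K$, put $\hat Ka=y^{-1}K(ya)$. By (6), $\hat K$ multiplies $y^{-\lambda}$ by a *symbol* $s_K(\lambda)$. The symbols $s_A$ and $s_L$ are holomorphic for $\operatorname{Re}\lambda>\alpha_2$, and $s_L(\lambda)=\rho(\lambda-1)s_A(\lambda)$. With $w=ya$, equation (7) follows from

$$
b=\hat A\chi_1(a),\qquad\hat La=\chi_2^{-1}(b). \tag{11}
$$

*Step 1: a formal solution.* On $(\alpha_2-1,\infty)$, the function $\rho$ tends to $+\infty$ at both ends, and $\rho(0)=1$. If $\rho'(0)\ne0$, there is therefore $\kappa>\alpha_2$ with $\kappa\ne1$ and $\rho(\kappa-1)=1$. In that case set $a_1=y^{-\kappa}$. If $\rho'(0)=0$, set $\kappa=1$ and $a_1=y^{-1}\log y$.

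Let $E_n$ be the space of functions $y^{-n\kappa}\pi(\log y)$, where $\pi$ is a real polynomial. Then $E_nE_l\subset E_{n+l}$. Differentiating (6) in the exponent shows that an operator with symbol $s$ acts on $E_n$ by

$$
\pi\longmapsto\sum_{j\ge0}\frac{(-1)^js^{(j)}(n\kappa)}{j!}\,\pi^{(j)}. \tag{12}
$$

In particular, $(\hat L-\hat A)a_1=0$. If $s$ is not identically zero, the map (12) is the product of a power of differentiation and an invertible map, so it is onto.

We seek $a=\sum_{n\ge1}a_n$ and $b=\sum_{n\ge1}b_n$, with $a_n,b_n\in E_n$. Let $r_n$ and $r_n'$ be the components in $E_n$ of $\chi_1(a)-a$ and $\chi_2^{-1}(b)-b$. They vanish for $n=1$ and otherwise involve only terms of index below $n$. The system (11) reads

$$
(\hat L-\hat A)a_n=\hat Ar_n+r_n',\qquad b_n=\hat A(a_n+r_n). \tag{13}
$$

By surjectivity, it can be solved recursively, starting from $a_1$.

*Step 2: convergence.* Fix $\varepsilon>0$ with $\kappa-2\varepsilon>\alpha_2$, and give $E_n$ the norm

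$$
\Big\|y^{-n\kappa}\sum_jt_j(\log y)^j\Big\|=\sum_j|t_j|\,j!\,(n\varepsilon)^{-j}.
$$

These norms have three properties.

(a) They are submultiplicative, because $\binom{j+k}jn^jl^k\le(n+l)^{j+k}$.

(b) If $f\in E_n$, $\operatorname{Re}y>0$ and $|y|\ge1$, then $|f(y)|\le\|f\|\,(e^{2\varepsilon}|y|^{\varepsilon-\kappa})^n$. This follows from $|u|^j\le j!\,(n\varepsilon)^{-j}e^{n\varepsilon|u|}$.

(c) If $s$ is holomorphic on the disc $\Delta_n=\{|\lambda-n\kappa|\le2n\varepsilon\}$, then (12) has norm at most $2\sup_{\Delta_n}|s|$. This follows from Cauchy's estimates, since differentiation of $\pi$ has norm at most $n\varepsilon$.

By Stirling's formula, uniformly on $\Delta_n$,

$$
|s_L|\asymp n^{-\delta},\qquad |s_A|\asymp n^{-(\theta_1-\theta_2)}=o(n^{-\delta}).
$$

For large $n$ it follows that, on $E_n$, $\|(\hat L-\hat A)^{-1}\|\le Cn^\delta$ and $\|\hat A\|\le Cn^{-\delta}$. Put $x_n=\|a_n\|+n^\delta\|b_n\|$. Then (13) gives $x_n\le C(\|r_n\|+n^\delta\|r_n'\|)$.

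The Taylor coefficients of $\chi_1$ and $\chi_2^{-1}$ grow at most geometrically, and $n_1+\cdots+n_k\le k\,n_1\cdots n_k$ for positive integers $n_i$. Using (a), we obtain

$$
x_n\le\sum_{k\ge2}C^k\sum_{n_1+\cdots+n_k=n}x_{n_1}\cdots x_{n_k}
$$

for large $n$. Since $x_1>0$, increasing $C$ makes this valid for all $n\ge2$.

We conclude by the method of majorants. The equation $\xi=x_1t+\sum_{k\ge2}(C\xi)^k$ has a solution $\xi(t)$, analytic near zero, with $\xi(0)=0$. By induction, its Taylor coefficients dominate $(x_n)$. Thus $x_n$ grows at most geometrically.

By (b), the series for $a$ and $b$ converge absolutely for large $|y|$ in the right half-plane, and the sums of their absolute values are $O(|y|^{\varepsilon-\kappa})$. They may therefore be substituted into $\chi_1$ and $\chi_2^{-1}$ and rearranged. Since $\kappa-\varepsilon>\alpha_2$, the operators $\hat A$ and $\hat L$ may be applied term by term. Hence (11) holds for large real $y$.

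*Step 3: construction of $H$.* Let $K=K_{\alpha_1,-1}$. The function $1/s_K$ is holomorphic and $O(n^2)$ on $\Delta_n$, and it is positive at $\kappa$. So $g=\sum_n\hat K^{-1}a_n$ converges in the same way, and $\hat Kg=a$. Because $2(\kappa-\varepsilon)>\kappa$,

$$
g(y)=\frac{a_1(y)}{s_K(\kappa)}\,(1+o(1))\qquad\text{as }|y|\to\infty,\ \operatorname{Re}y>0. \tag{14}
$$

We claim that $G(y)=(1-g(y))/y$ has positive real part on $\operatorname{Re}y>c$ when $c$ is large. Writing $y=|y|e^{i\phi}$,

$$
|y|\operatorname{Re}G(y)=\cos\phi-\operatorname{Re}\big(e^{-i\phi}g(y)\big).
$$

If $\kappa>1$, the claim follows from $\cos\phi>c/|y|$ and $g=o(1/|y|)$. If $\kappa\le1$, then (14) gives

$$
-\operatorname{Re}\big(e^{-i\phi}g(y)\big)=|g(y)|\big[-\cos((1+\kappa)\phi)+o(1)\big].
$$

Choose $\phi_0<\pi/2$ with $(1+\kappa)\phi_0>\pi/2$. For large $|y|$, the last expression is positive when $\phi_0\le|\phi|<\pi/2$. When $|\phi|\le\phi_0$, we have $\cos\phi\ge\cos\phi_0>|g(y)|$. This proves the claim.

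By Nevanlinna's representation theorem, a holomorphic function $F$ with positive real part on $\operatorname{Re}z>0$, such that $zF(z)\to1$ as $z\to+\infty$, has the form $F(z)=\mathbb E(z+iX)^{-1}$ for a real random variable $X$. Apply this to $F(z)=G(z+c)$, and let $H$ be the law of $X$.

*Step 4: verification.* For real $y\to\infty$,

$$
\tfrac12\,\mathbb P(|X|>y)\le\mathbb E\frac{X^2}{y^2+X^2}=1-y\operatorname{Re}G(y+c)=O\big(y^{-1}+y^{\varepsilon-\kappa}\big).
$$

Hence $H$ is $\alpha_2$-admissible. With centering $c$, we have $w^X_{-1}(y)=y(1-yG(y))=yg(y)$. Proposition 3.2 gives $w^X_{\alpha_1}=ya$, so (7) holds.

The mean $M_2$ is $p$-admissible by Proposition 3.1. The mean $M_1$ is $p$-admissible because $p<\alpha_2$ and, by (1) for the first pair,

$$
\mathbb E|M_1|^{\alpha_2}\le\mathbb E|X|^{\alpha_2}\;\mathbb E\sum_kQ_k^{\alpha_2}<\infty .
$$

Proposition 3.3 now shows that $M_1\overset d=M_2$.

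Finally, if $H$ were Cauchy, then $G(y)=1/(y+c')$ for some $c'\in\mathbb C$. In that case $g(y)=c'/(y+c')$ would either vanish identically or be asymptotic to a nonzero multiple of $1/y$. Both alternatives contradict (14). ∎
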